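\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
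\newcommand{\Leff}{\Lambda^{\mathrm{eff}}_{\rho,P}}
\newcommand{\rav}{\rho^{\mathrm{av}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Sharp Boundary-Map Estimates for the Calder\'on Problem\\ with Random Resonant Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the distance, in operator norm, between the Neumann-to-Dirichlet map of a medium containing about $d^{-3}$ resonant droplets and the map of the effective equation $(-\Delta+P^2\rho-\omega^2n^2)u=0$. For separated centers with discrepancy $D_a$, the worst-case error is of order $\min\{1,P^2D_a^{1/2}\}$ throughout the range $P\le c/d$. For the Bernoulli-rounded lattice of Anjana and Sini, the error is of order $Pd$, where the known bound was $Pd^{1/10}+P^4d$. We then remove the separation hypothesis. For independent centers kept at distance $b$ from the boundary, and $P\ll d^{-1/2}$, the error is of order $Pb+P^2d^3/b+(P^3d^3\log(1/d))^{1/2}$. Finally, we show that the problem becomes singular at an amplitude of order $d^{-1}$ for separated centers, and of order $d^{-1/2}$ for independent centers. The proofs eliminate each droplet inside a small ball and use the positivity of the remaining quadratic form.
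\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The inverse problem and related works}
The Calder\'on problem is to determine an interior coefficient from boundary measurements \cite{Calderon,SU}. Ghandriche and Sini \cite{GS} proposed to change the medium before measuring. A cloud of small droplets, driven near one of their Newtonian resonances, acts as a repulsive potential whose amplitude $P^2$ is set by the detuning. For large $P$, the Neumann-to-Dirichlet map of this effective medium is affine in the unknown coefficient up to an error $O(P^{-4})$. The method therefore depends on the distance between the measured map and the effective map, and on how this distance grows with $P$.

For a periodic array with spacing $d$, the bound in \cite{GS} is $CP^6d^{1/2-\epsilon}$; see \cite{DST} for elasticity. Anjana and Sini \cite{AS} allowed random centers with a nonconstant density. Suppose that the droplets have size $a$, that $d^3=a^{1-h}$ with $1/3<h<1$, that the centers are separated at scale $d$, and that their discrepancy is at most $D_a$. Then \cite[Theorem 1.4]{AS} bounds the distance by
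\begin{equation}\label{eq:AS}
 C\bigl(P^2a^h+P^4d+P(D_a+d)^{1/5}\bigr),\qquad\text{provided }P(D_a+d)^{1/5}\le c .
\end{equation}
For their random lattice this gives $C(P^2a^h+P^4d+Pd^{1/10})$ when $P\le cd^{-1/10}$. We know of no better bounds, and of no lower bounds, for this problem. Our purpose is to find the true order of the error and the true range of $P$, and to treat independent centers.

Independent centers have been studied for other models. Laws of large numbers and central limit theorems are known for small Dirichlet holes \cite{FOT,HJ} and for point interactions \cite{FHT}. They concern a fixed source and a fixed effective amplitude. Separated point interactions, with the sign opposite to ours, are homogenized by quadratic forms in \cite{CCF}. In our problem the amplitude grows, and the operator norm allows data concentrated at any scale on the boundary. Both features affect the rate.

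Several ingredients of our proofs are classical. Cell problems in small balls go back to Cioranescu and Murat \cite{CM}, and the smearing of point charges over spheres to Onsager \cite{Onsager}. A splitting into good and bad inclusions is used in \cite{GHV}. Our dyadic criterion for form bounds is in the spirit of the Fefferman--Phong condition \cite{Fefferman}.

\subsection{The acoustic model}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and put
\[
 \delta(x)=\dist(x,\partial\Omega),\qquad \cX=H^{-1/2}(\partial\Omega),\qquad \cY=H^{1/2}(\partial\Omega).
\]
The background has constant mass density $\varrho_0$ and a real coefficient $n^2\in L^\infty(\Omega)$. We write $q=\omega^2n^2$. The prescribed density of the centers is a measurable function with $0<\rho_*\le\rho\le\rho^*$. All coefficients are real, so we work with real functions.

\begin{assumption}[The droplets and the resonance]\label{ass:micro}
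The droplets are $D_j=z_j+aB$, $1\le j\le M$, where $B$ is a fixed bounded domain. They have mass density $\varrho_0$ and bulk modulus $k_0a^2$. Let $N_B$ be the operator on $L^2(B)$ with kernel $(4\pi|x-y|)^{-1}$. We fix an eigenvalue $\lambda_*>0$ of $N_B$ whose spectral projection satisfies $m_*:=\|\Pi_*\one\|_{L^2(B)}^2>0$.
\end{assumption}

This assumption is in force throughout. Fix $0\le h<1$ and set
\[
 w=a^{1-h},\qquad d=w^{1/3},\qquad L=\log(1/w),\qquad t=P^2 .
\]
As in \cite{AS}, the discrepancy of a configuration is
\[
 \mathfrak D_a=\sup_{\|\varphi\|_{C^1(\overline\Omega)}\le1}\Bigl|w\sum_j\varphi(z_j)-\int_\Omega\rho\varphi\Bigr| .
\]
The next assumption is made only where stated.

\begin{assumption}[Separation and boundary clearance]\label{ass:hc}
For a fixed $c_0\in(0,1]$, one has $|z_i-z_j|\ge c_0d$ for $i\ne j$, and $\delta(z_j)\ge c_0d$ for all $j$.
\end{assumption}

We consider two probability laws for the centers.

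\emph{The Bernoulli-rounded lattice} \cite[Section 7]{AS}. In a cubic grid of side $d$, let $\cQ_d$ consist of the cubes in $\Omega$ at distance at least $2d$ from $\partial\Omega$. Put $\lambda_Q=w^{-1}\int_Q\rho$. The occupancies $N_Q\in\{\lfloor\lambda_Q\rfloor,\lfloor\lambda_Q\rfloor+1\}$ are independent, with mean $\lambda_Q$. We place $N_Q$ centers in $Q$, in any manner, at distance at least $c_0d$ from each other and from $\partial Q$. For $\rho\equiv1$ this includes periodic arrays.

\emph{Independent centers with clearance $b$.} Let $\Omega_b=\{x\in\Omega:\delta(x)>b\}$ and $M=\lfloor w^{-1}\int_{\Omega_b}\rho\rfloor$. The centers are independent, with density proportional to $\rho\one_{\Omega_b}$. No separation is imposed.

\subsection{The near-resonant frequency and the effective equation}
We use the frequency of \cite{GS,AS},
\begin{equation}\label{eq:tuning}
 \omega^2=\frac{k_0}{\varrho_0\lambda_*}\Bigl(1+\frac{m_*a^h}{\lambda_*P^2}\Bigr),\qquad \kappa=\frac{\omega^2\varrho_0}{k_0a^2}.
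\end{equation}
With $D=\bigcup_jD_j$ and $f\in\cX$, the exact and effective problems are
\begin{align}
 (-\Delta-q\one_{\Omega\setminus D}-\kappa\one_D)u_a^f&=0\quad\text{in }\Omega,&\partial_\nu u_a^f&=f,\label{eq:exact}\\
 (-\Delta+P^2\rho-q)u^f&=0\quad\text{in }\Omega,&\partial_\nu u^f&=f.\label{eq:eff}
\end{align}
Let $\Lambda_{a,P}f$ and $\Leff f$ be the traces of $u_a^f$ and $u^f$. The quantity to be estimated is
\[
 E_{a,P}=\|\Lambda_{a,P}-\Leff\|_{\mathcal L(\cX,\cY)} .
\]
In all statements $a$ is sufficiently small. The constants $P_0,C$ are large and $c>0$ is small. They depend on the fixed data above, but not on $a,P,D_a,b$ or the configuration.

\begin{theorem}[Separated centers]\label{thm:main}
Suppose that Assumption~\ref{ass:hc} holds and that $\mathfrak D_a\le D_a$, where $d\le D_a\le c$. For every $P\in[P_0,c/d]$, problem \eqref{eq:exact} is uniquely solvable and
\begin{equation}\label{eq:main}
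 E_{a,P}\le C\bigl(\min\{1,P^2D_a^{1/2}\}+a^hP^{-2}\bigr).
\end{equation}
Conversely, let $c_0$ be small enough in terms of $\rho^*$. For every $D_a\in[Cd,c]$ and $P\in[P_0,c/d]$, some configuration satisfying these hypotheses has
\[
 E_{a,P}\ge c\min\{1,P^2D_a^{1/2}\}-Ca^hP^{-2}.
\]
\end{theorem}

The right side of \eqref{eq:main}, with $D_a+d$ in place of $D_a$, is bounded by \eqref{eq:AS}, and the range of $P$ no longer depends on $D_a$. The theorem is deterministic, so it applies on the events considered in \cite{AS}. It does not use the following hypotheses of that paper: $h>1/3$, $\partial\Omega\in C^{2,\alpha}$, $n^2\in W^{1,\infty}$, $\rho\in C^1$, and the invertibility of $-\Delta-q$. The bound in \cite{AS} for the inverse Foldy--Lax matrix also extends to $P\le c/d$; see Remark~\ref{rem:FL}.

Random configurations do much better than the worst case.

\begin{theorem}[The random lattice]\label{thm:lattice}
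Fix $m>0$, on which the constants may depend. For the Bernoulli-rounded lattice, the following holds with probability at least $1-d^m$. For all $P\in[P_0,c/d]$, problem \eqref{eq:exact} is uniquely solvable and
\[
 E_{a,P}\le C\bigl(Pd+(P^3d^3L)^{1/2}+a^hP^{-2}\bigr).
\]
If moreover $\partial\Omega$ is $C^2$ and $\rho\in C(\overline\Omega)$, then for each $P\in[P_0,c/(dL)]$, with probability at least $1-d^m$,
\[
 cPd-Ca^hP^{-2}\le E_{a,P}\le CPd+Ca^hP^{-2}.
\]
\end{theorem}

\begin{theorem}[Independent centers]\label{thm:iid}
Consider independent centers with clearance $b$, and put
\[
 \Theta=Pb+\frac{P^2w}{b}+(P^3wL)^{1/2}.
\]
Let $P_0\le P_1\le w^{-1/6}$. With probability at least $1-CP_1^6w$, for all $P\in[P_0,P_1]$ such that $\Theta\le c$, the droplets are disjoint, \eqref{eq:exact} is uniquely solvable, and
\[
 E_{a,P}\le C\Theta+Ca^hP^{-2}.
\]
For each such $P$, with probability at least $1-C(P^6w+w/b+L^{-1/2})$,
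\[
 E_{a,P}\ge c\Theta-Ca^hP^{-2}.
\]
\end{theorem}

The three terms of $\Theta$ come from the empty boundary layer, from the droplets nearest to the boundary, and from density fluctuations. The second term shows that the clearance matters: it is of order one when $b$ is comparable to $P^2w$. The choice $b=(Pw)^{1/2}$ is optimal and gives $\Theta\asymp P^{3/2}(\log M/M)^{1/2}$. For bounded $P$ this is smaller than the lattice error $M^{-1/3}$.

The term $a^hP^{-2}$ is the relative error in the scattering coefficient. If $h\ge1/3$, then $a^h\le w^{1/2}$. In that case the term can be deleted from all three theorems, and the upper and lower bounds match up to constants.

The upper bounds hold simultaneously in $P$, as in \cite{AS}. For such statements the ranges of $P$ are optimal.

\begin{theorem}[The first resonance]\label{thm:res}
\textup{(i)} For every configuration as in the first part of Theorem~\ref{thm:main}, there is $P\in[P_0,C/d]$ for which \eqref{eq:exact} with $f=0$ has a nonzero solution.

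\textup{(ii)} Let $p>0$, and consider independent centers with $w^{2/3}\le b\le1/L$. For $a<a_p$, with probability at least $1-p$, there is such a $P$ in $[P_0,C_pw^{-1/6}]$.
\end{theorem}

The linearization in \cite[Theorem 8.2]{AS} has a remainder $O(P^{-4})$. It is shown there that $E_{a,P}=o(P^{-4})$ on the lattice when $P=d^{-\gamma}$ with $\gamma<1/50$. Substituting this $P$ in our two-sided bounds gives the exact thresholds.

\begin{corollary}
Let $h\ge1/3$ and $P=d^{-\gamma}$. For the lattice, with $\partial\Omega\in C^2$, $\rho\in C(\overline\Omega)$ and $0<\gamma<1$, one has $P^4E_{a,P}\to0$ in probability if and only if $\gamma<1/5$. For independent centers, with $b=(Pw)^{1/2}$ and $0<\gamma<1/2$, this holds if and only if $\gamma<3/11$.
\end{corollary}

Let us state what we do not prove. Theorem~\ref{thm:res}(ii) does not exclude convergence in probability at one preassigned amplitude $P\gg w^{-1/6}$, and we leave this question open. We do not treat $b\ll P^2w$. The lattice lower bound stops a factor $L$ short of $c/d$. For $h<1/3$ we do not claim that the term $a^hP^{-2}$ is optimal.

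Section~\ref{sec:local} treats one droplet, and Section~\ref{sec:dist} contains the estimates for the centers. In Section~\ref{sec:red} we reduce \eqref{eq:exact} to a quadratic form with point interactions. The theorems are proved in Sections~\ref{sec:main}--\ref{sec:res}.

\section{The scattering coefficient}\label{sec:local}

Put
\[
 \ell=\frac{tw}{4\pi},\qquad \eta_0=\frac{a^h}{t}=\frac{a}{4\pi\ell},\qquad \eta=\eta_0+Pd^2 .
\]
Since $\eta_0\le P^{-2}$, this number is small for $P\ge P_0$, even if $h=0$. The index $\ind$ of a symmetric form or operator is the largest dimension of a subspace on which it is negative. Let $k_*$ be the number of eigenvalues of $N_B$ in $[\lambda_*,\infty)$, with multiplicity. In this section $D=z+aB$ is a single droplet.

We first recall the computation of \cite[Lemma 2.1]{AS}. Let $x=m_*\eta_0/\lambda_*$, so that $\kappa^{-1}=a^2\lambda_*/(1+x)$. The eigenvalues of $N_D$ are those of $a^2N_B$. Hence $T=(\kappa^{-1}-N_D)^{-1}$ equals $-(1+x)/(a^2m_*\eta_0)$ on the resonant eigenspace, and has norm at most $Ca^{-2}$ on its complement. The resonant part of $\one$ has squared norm $a^3m_*$. Therefore
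\begin{equation}\label{eq:T}
 \|T\|\le C\ell a^{-3},\qquad \alpha:=\pair{T\one}{\one}=-4\pi\ell\,(1+O(\eta_0)),\qquad \ind T^{-1}=k_* .
\end{equation}

Fix $K\ge1$. A radius $r$ is \emph{admissible} if $\ell/K\le r\le d$ and $|r-\ell|\ge r/2$. For such a radius put
\[
 \beta(r)=\frac{4\pi\ell r}{r-\ell}.
\]
Constants in this section and in Proposition~\ref{prop:red} may depend on $K$. Outside Section~\ref{sec:res} we take $K=1$ and $r\ge2\ell$. Then
\begin{equation}\label{eq:beta}
 0\le\beta(r)-tw\le2tw\,\ell/r\le tw .
\end{equation}

\begin{lemma}\label{lem:local}
Let $r$ be admissible, $U=B(z,r)$, and $\eta_0$ small. The Dirichlet realization $A$ of $-\Delta-\kappa\one_D$ on $U$ satisfies $\|A^{-1}\|_{L^2\to L^2}\le Cr^2$. Its index is $k_*$ if $r>\ell$, and $k_*-1$ if $r<\ell$.

For harmonic $v\in H^1(U)$, let $\hat v\in v+H_0^1(U)$ solve $(\Delta+\kappa\one_D)\hat v=0$, and put $\mathsf n(v)^2=\|\nabla v\|_{L^2(U)}^2+\ell v(z)^2$. Then, for harmonic $v,v'$,
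\begin{align}
 \Bigl|\kappa\int_D\hat vv'+\beta(r)v(z)v'(z)\Bigr|&\le C\eta_0\,\mathsf n(v)\mathsf n(v'),\label{eq:loc1}\\
 \|\hat v-v\|_{L^2(U)}+\|v\|_{L^2(D)}&\le C(\ell r)^{1/2}\mathsf n(v).\label{eq:loc2}
\end{align}
\end{lemma}
\begin{proof}
Since $a/r\le C\eta_0$, we have $D\subset B(z,r/4)$. Let $\Gamma$ be the Dirichlet Green operator of $-\Delta$ on $U$. The regular part of its kernel equals $-(4\pi r)^{-1}$ when one argument is $z$, and has gradient $O(r^{-2})$ on $B(z,r/4)^2$. Thus, on $L^2(D)$,
\[
 \kappa^{-1}-\one_D\Gamma\one_D=T^{-1}+\frac{\one\otimes\one}{4\pi r}-\Gamma_1,\qquad \|\Gamma_1\|\le Ca^4r^{-2}.
\]
By admissibility, $|4\pi r+\alpha|\ge\pi r$. The sum of the first two terms on the right therefore has the inverse
\[
 S_0=T-\frac{T\one\otimes T\one}{4\pi r+\alpha},\qquad \|S_0\|\le C\ell a^{-3},\qquad \pair{S_0\one}{\one}=\frac{4\pi r\alpha}{4\pi r+\alpha}=-\beta(r)+O(\eta_0\ell).
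\]
As $\|S_0\|\|\Gamma_1\|\le C\eta_0$, the operator $S=(\kappa^{-1}-\one_D\Gamma\one_D)^{-1}$ exists, and
\[
 \|S\|\le C\ell a^{-3},\qquad \pair{S\one}{\one}=-\beta(r)+O(\eta_0\ell).
\]
The Hilbert--Schmidt norm of $\Gamma\one_D$ is at most $C(a^3r)^{1/2}$. Hence $A^{-1}=\Gamma+\Gamma\one_DS\one_D\Gamma$ has norm at most $C(r^2+\ell r)\le Cr^2$.

By the Birman--Schwinger principle, $\ind A=\ind S^{-1}$. This equals $\ind S_0^{-1}$, because the operator stays invertible when $\Gamma_1$ is scaled to zero. The family $T^{-1}+y\,\one\otimes\one$, $y\ge0$, is singular only at $y=-1/\alpha$, where its index drops by one. This gives the stated index.

Finally, $\hat v-v=\Gamma S(v|_D)$ and $\kappa\hat v|_D=S(v|_D)$. The gradient estimate for harmonic functions gives
\[
 \sup_D|v-v(z)|\le Car^{-3/2}\|\nabla v\|_{L^2(U)}\le C\eta_0\ell^{-1/2}\mathsf n(v),\qquad \sup_D|v|\le C\ell^{-1/2}\mathsf n(v).
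\]
Together with the bounds for $S$ and $\Gamma\one_D$, these inequalities prove \eqref{eq:loc1} and \eqref{eq:loc2}.
\end{proof}

\section{Estimates for the distribution of the centers}\label{sec:dist}

We use the norm $\|u\|_P^2=\|\nabla u\|_2^2+t\|u\|_2^2$ on $H^1(\Omega)$. For a symmetric form we write $\ff[u]=\ff(u,u)$ and $\|\ff\|_P=\sup|\ff[u]|/\|u\|_P^2$. A function $V$ is identified with the form $\int Vuv$. For $P\ge P_0$ we have $ct\le t\rho-q\le Ct$. Hence
\[
 \fa(u,v)=\int_\Omega\nabla u\cdot\nabla v+(t\rho-q)uv
\]
satisfies $\fa[u]\asymp\|u\|_P^2$, and $\|u^f\|_P\le C\|f\|_\cX$. Let $\cS=\{u^f:f\in\cX\}$. The mean over the sphere $\partial B(z,r)$ is denoted by $\sigma_{z,r}$. When balls $B_j=B(z_j,r_j)$ have been chosen, $\sigma_j=\sigma_{z_j,r_j}$.

We extend functions to $\R^3$ by an operator which is bounded on $L^2$, $H^1$ and $W^{1,1}$. We also use three standard properties of Lipschitz domains. First,
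\begin{equation}\label{eq:layer}
 \int_{\Omega\cap\{\delta\le y\}}|\varphi|\le Cy\|\varphi\|_{W^{1,1}(\Omega)},\qquad\text{and hence}\qquad \|t\rho\one_{\{\delta\le y\}}\|_P\le CPy .
\end{equation}
Second, a cube of side $s\le1$ meets $\Omega\cap\{\delta\le y\}$ in volume at most $Cs^2y$. Third, for $x_0\in\partial\Omega$, $s\le c$ and $y\le cs$, the set $\Omega\cap B(x_0,s)\cap\{y<\delta\le2y\}$ has volume at least $cs^2y$.

\subsection{Separated centers}
Under Assumption~\ref{ass:hc} we take $r_j=c_0d/4$. Following \cite{AS}, put $\rav=w\sum_j|B_j|^{-1}\one_{B_j}$. Then $0\le\rav\le C$.

\begin{lemma}\label{lem:sep}
Under Assumption~\ref{ass:hc}, for $u\in H^1(\Omega)$,
\begin{align}
 \Bigl|w\sum_j\sigma_j(u)^2-\int\rav u^2\Bigr|&\le Cd\|\nabla u\|_2\bigl(\|u\|_2+d\|\nabla u\|_2\bigr),\label{eq:av1}\\
 \Bigl|\int(\rav-\rho)u^2\Bigr|&\le C(\mathfrak D_a+d)^{1/2}\|u\|_{H^1}^2 .\label{eq:av2}
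\end{align}
\end{lemma}
\begin{proof}
The first bound follows from $\|u-\sigma_j(u)\|_{L^2(B_j)}\le Cd\|\nabla u\|_{L^2(B_j)}$ and Cauchy--Schwarz.

For the second, let $\|u\|_{H^1}=1$ and $\varphi=u^2$, so that $\|\varphi\|_{W^{1,3/2}(\R^3)}\le C$. We use Lipschitz truncation \cite{AF}, \cite[Section 6.6.3]{EG}: for each $\lambda>0$ there is $\varphi_\lambda$ with $\|\varphi_\lambda\|_{W^{1,\infty}(\R^3)}\le C\lambda$ which agrees with $\varphi$ outside a set $F$ of volume at most $C\lambda^{-3/2}$. It follows that $\|\varphi-\varphi_\lambda\|_{W^{1,3/2}}\le C$. By the H\"older and Sobolev inequalities,
\[
 \|\varphi-\varphi_\lambda\|_1\le|F|^{2/3}\|\varphi-\varphi_\lambda\|_3\le C/\lambda .
\]
The definition of $\mathfrak D_a$, applied to mollifications of $\varphi_\lambda$, gives $|\int(\rav-\rho)\varphi_\lambda|\le C(\mathfrak D_a+d)\lambda$. Since $\rav-\rho$ is bounded, the choice $\lambda=(\mathfrak D_a+d)^{-1/2}$ proves \eqref{eq:av2}.
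\end{proof}

Suppose that each $Q\in\cQ_d$ contains $N_Q\le C$ centers, placed as in the lattice model, and that there are no others. Let $0\le\rho'\le C$ and $\lambda'_Q=w^{-1}\int_Q\rho'$. Write $\varphi_Q$ for the mean of $\varphi$ over $Q$. Poincar\'e's inequality in each cube, with \eqref{eq:layer} for the uncovered layer, gives
\begin{equation}\label{eq:cells}
 \Bigl|\int(\rav-\rho')\varphi-w\sum_{Q\in\cQ_d}(N_Q-\lambda'_Q)\varphi_Q\Bigr|\le Cd\|\varphi\|_{W^{1,1}(\Omega)} .
\end{equation}

\subsection{A dyadic estimate}
Fix $s_1\le1/P$ and nested cubic grids with sides $s=s_1,2s_1,4s_1,\dots$, where $s\le1/P$. Sums over $s$ run over these values. For a cube $Q$ of side $s$, let $Q^*$ be the concentric cube of side $5s$. Define Hilbert spaces $H_Q$ and $H_Q^\Delta$ of functions on $Q^*$ by
\[
 \|v\|_{H_Q}^2=\int_{Q^*}|\nabla v|^2+s^{-2}v^2,\qquad \|v\|_{H_Q^\Delta}^2=\|v\|_{H_Q}^2+s^2\int_{Q^*\cap\Omega}|\Delta v|^2 .
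\]
They do not depend on $P$. For $z\in Q\cap\Omega$ and $0<r\le r':=\min\{s,\delta(z)/2\}$,
\begin{equation}\label{eq:sphere}
 |\sigma_{z,r}(v)|\le Cr^{-1/2}\|v\|_{H_Q},\qquad |\sigma_{z,r}(v)|\le C\min\{s,\delta(z)\}^{-1/2}\|v\|_{H_Q^\Delta}.
\end{equation}
For the first bound, compare $\sigma_{z,r}(v)$ with the mean over the ball and use $\|v\|_{L^6(Q^*)}\le C\|v\|_{H_Q}$. For the second, apply the first with radius $r'$. Green's formula bounds the difference of the two means:
\begin{equation}\label{eq:mv}
 |\sigma_{z,r'}(v)-\sigma_{z,r}(v)|\le\int_{B(z,r')}\frac{|\Delta v(x)|}{4\pi|x-z|}\dd x\le C(r')^{1/2}\|\Delta v\|_{L^2(B(z,r'))}.
\end{equation}

\begin{lemma}\label{lem:dyadic}
Let $\xi$ be a finite signed measure on $\Omega$. Let $\tau_z$ be a spherical mean centered at $z$, of radius at most $s_1$; if $\xi$ has a bounded density, $\tau_z$ may also be evaluation at $z$. Suppose either that $X_Q=H_Q$ and $u\in H^1(\Omega)$, or that $X_Q=H_Q^\Delta$ and $u\in\cS$. Define
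\[
 Z(s)=\max_{Q\text{ of side }s}\ \sup_{\|v\|_{X_Q}\le1}\Bigl|\int_Q\tau_z(v)\dd\xi\Bigr|,\qquad Z_0=\max_{Q\text{ of side }s_1}\ \sup_{\|v\|_{X_Q}\le1}\int_Q\tau_z(v)^2\dd|\xi| .
\]
Then
\begin{equation}\label{eq:dy1}
 \Bigl|\int\tau_z(u)^2\dd\xi\Bigr|\le C\Bigl(Z_0+\sum_ss^{-1/2}Z(s)\Bigr)\|u\|_P^2 .
\end{equation}
If $\xi\ge0$ and $\xi(Q)\le\mu(s)$ for all cubes of side $s$, then also
\begin{equation}\label{eq:dy2}
 \int\tau_z(u)^2\dd\xi\le C\Bigl(Z_0+\Bigl(\sum_s\sqrt{\mu(s)/s}\Bigr)^2\Bigr)\|u\|_P^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_Q$ be the mean of $u$ over $Q$ and $u_Q^+$ its mean over the parent of $Q$. On the largest scale we set $u_Q^+=0$. Put $e_Q^2=\int_{Q^*}|\nabla u|^2+tu^2$. At each scale, $\sum_Qe_Q^2\le C\|u\|_P^2$. Poincar\'e's inequality, and $s^{-1}\le2P$ on the largest scale, give
\[
 s^{1/2}|u_Q-u_Q^+|+\|u-u_Q\|_{X_Q}+\|u-u_Q^+\|_{X_Q}\le Ce_Q .
\]
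In the second case we also use $s\|\Delta u\|_{L^2(Q^*\cap\Omega)}\le Cst\|u\|_{L^2(Q^*)}\le Ce_Q$. Let $Q_z$ be the smallest cube containing $z$. Since $\tau_z(\one)=1$, telescoping gives
\begin{align*}
 \tau_z(u)^2&=\sum_{Q\ni z}(u_Q-u_Q^+)\,\tau_z(2u-u_Q-u_Q^+)+\tau_z(u-u_{Q_z})^2,\\
 \tau_z(u)&=\sum_{Q\ni z}(u_Q-u_Q^+)+\tau_z(u-u_{Q_z}).
\end{align*}
Integrate the first identity against $\xi$. A cube of side $s$ contributes at most $Cs^{-1/2}Z(s)e_Q^2$, and the last term at most $CZ_0\|u\|_P^2$. This proves \eqref{eq:dy1}. For \eqref{eq:dy2}, apply the triangle inequality in $L^2(\xi)$ to the second identity, scale by scale.
\end{proof}

\section{Derivation of the point-interaction approximation}\label{sec:red}

Let $B_j=B(z_j,r_j)$ be disjoint balls in $\Omega$ with admissible radii. Put $\tilde q=q\one_{\Omega\setminus D}$ and
\begin{align*}
 \fb(u,v)&=\int_\Omega\nabla u\cdot\nabla v-(\tilde q+\kappa\one_D)uv,\\
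 \fc(u,v)&=\int_\Omega(\nabla u\cdot\nabla v-quv)+\sum_j\beta(r_j)\sigma_j(u)\sigma_j(v),\qquad \fe=\fc-\fa .
\end{align*}
Thus $\fb$ is the form of \eqref{eq:exact}. Let $\|u\|_*^2=\|u\|_{H^1}^2+tw\sum_j\sigma_j(u)^2$. The boundary map $\Lambda_\ff$ of a form $\ff$ sends $f$ to the trace of the solution of $\ff(u,v)=\pair{f}{v|_{\partial\Omega}}$, $v\in H^1(\Omega)$.

\begin{proposition}\label{prop:red}
If $\eta_0$ and $d$ are small, there is a symmetric form $\fr$ with
\[
 |\fr(u,v)|\le C\eta\|u\|_*\|v\|_*
\]
and the following properties. Problem \eqref{eq:exact} is uniquely solvable if and only if the problem for $\fc+\fr$ is. In that case $\Lambda_{a,P}=\Lambda_{\fc+\fr}$. In all cases,
\begin{equation}\label{eq:index}
 \ind\fb=Mk_*-\#\{j:r_j<\ell\}+\ind(\fc+\fr).
\end{equation}
\end{proposition}
\begin{proof}
Write $H^1(\Omega)=\cV\oplus\cW$, where $\cW=\bigoplus_jH_0^1(B_j)$ and $\cV$ consists of the functions harmonic in every $B_j$. The gradients of the two components are orthogonal. If $v$ is the $\cV$-component of $u$, then $\sigma_j(u)=v(z_j)$ and $\|v\|_*\le C\|u\|_*$.

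Suppose that a form $\ff$ is invertible on $\cW$. Its Schur complement on $\cV$ is $\ff_\cV(v,v')=\ff(v+\phi,v')$, where $\phi\in\cW$ is chosen so that $\ff(v+\phi,\cdot)$ vanishes on $\cW$. Elements of $\cW$ have zero trace on $\partial\Omega$. Hence $\ff$ and $\ff_\cV$ define equivalent Neumann problems with the same boundary map. Also $\ind\ff=\ind\ff|_\cW+\ind\ff_\cV$.

On $\cW$, the form $\fb$ is the direct sum of the operators $A_j-\tilde q$. By Lemma~\ref{lem:local}, each has an inverse of norm at most $Cd^2$ on $L^2$, and has the same index as $A_j$. Define $\hat v$ by that lemma in each ball, and let $\hat v=v$ elsewhere. Then $\fb(\hat v,\phi)=-\int\tilde q\hat v\phi$ for $\phi\in\cW$, and consequently
\[
 \fb_\cV(v,v')=\int\nabla v\cdot\nabla v'-\kappa\int_D\hat vv'-\int\tilde q\hat v\hat v'-\sum_j\pair{(A_j-\tilde q)^{-1}\tilde q\hat v}{\tilde q\hat v'}_{L^2(B_j)} .
\]
Sum \eqref{eq:loc1} and \eqref{eq:loc2} over the balls. Since $\sum_j\mathsf n_j(v)^2\le\|v\|_*^2$ and $(\ell r_j)^{1/2}\le Pd^2$, we obtain
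\[
 |\fb_\cV(v,v')-\fc(v,v')|\le C\eta\|v\|_*\|v'\|_* .
\]
On $\cW$, the form $\fc$ is that of $-\Delta-q$. It is positive, with inverse of norm at most $Cd^2$ on $L^2$. As $\fc(v,\phi)=-\int qv\phi$, we get $|\fc_\cV(v,v')-\fc(v,v')|\le Cd^2\|v\|_2\|v'\|_2$.

Now set $\fr(u,u')=(\fb_\cV-\fc_\cV)(v,v')$, where $v,v'$ are the $\cV$-components of $u,u'$. The form $\fc+\fr$ is positive on $\cW$ and has Schur complement $\fb_\cV$. All the assertions follow.
\end{proof}

When $r_j\ge2\ell$, the coefficients $\beta(r_j)$ are positive. Solvability then needs only a weak one-sided condition on the centers, namely
\begin{equation}\label{eq:H}
 \int_\Omega\rho u^2\le w\sum_j\sigma_j(u)^2+\vartheta\|u\|_{H^1}^2\qquad\text{for all }u\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $P\ge P_0$, $\eta\le c$ and $r_j\ge2\ell$ for all $j$. Assume one of the following:
\begin{itemize}
\item[\textup{(a)}] \eqref{eq:H} holds with $\vartheta\le c$;
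\item[\textup{(b)}] there is a symmetric form $\fe'\le\fe$ with $\|\fe'\|_P\le c$.
\end{itemize}
Then \eqref{eq:exact} is uniquely solvable, $E_{a,P}\le C(\min\{1,\|\fe\|_P\}+\eta)$, and
\begin{equation}\label{eq:low}
 \pair{(\Lambda_{a,P}-\Leff)f}{f}\ge-\fe[u^f]-C\eta\|f\|_\cX^2 .
\end{equation}
In case \textup{(b)} we also have
\begin{equation}\label{eq:up}
 \pair{(\Lambda_{a,P}-\Leff)f}{f}\le-\fe'[u^f]+C\bigl(\|\fe'\|_P^2+\eta\bigr)\|f\|_\cX^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $q_*$ be a uniform bound for $|q|$, and let $t_1=(q_*+1)/\rho_*\le t$. In case (a), use $\beta(r_j)\ge t_1w$ to get $\fc[u]\ge(1-t_1\vartheta)\|u\|_{H^1}^2$. In case (b), $\fc\ge\fa+\fe'$. In both cases $\fc[u]\ge c\|u\|_{H^1}^2$. Since also $\fc[u]+q_*\|u\|_2^2\ge tw\sum_j\sigma_j(u)^2$, we have $\fc[u]\ge c\|u\|_*^2$. Hence $\fc+\fr$ is coercive. Proposition~\ref{prop:red} gives solvability, $\|\Lambda_{a,P}\|\le C$ and $\|\Lambda_{a,P}-\Lambda_\fc\|\le C\eta$.

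Insert $u=u^f+\phi$ in $\pair{\Lambda_\fc f}{f}=\max_u(2\pair{f}{u|_{\partial\Omega}}-\fc[u])$. This gives
\[
 \pair{(\Lambda_\fc-\Leff)f}{f}=\max_{\phi\in H^1(\Omega)}\bigl(-\fa[\phi]-\fe[u^f+\phi]\bigr).
\]
The choice $\phi=0$ proves \eqref{eq:low}. Replacing $\fe$ by $\fe'$ and applying Young's inequality proves \eqref{eq:up}. The boundary maps are symmetric, so these quadratic forms control the operator norm. Taking $\fe'=\fe$ when $\|\fe\|_P\le c$, and using $E_{a,P}\le C$ otherwise, gives the bound for $E_{a,P}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Convergence of the boundary maps}\label{sec:main}

\subsection{The upper bound}
The radii $r_j=c_0d/4$ exceed $2\ell$ when $Pd\le c$. By \eqref{eq:av1}, $tw\sum_j\sigma_j(u)^2\le C\|u\|_P^2$. Using \eqref{eq:av1} again, together with \eqref{eq:beta}, we find
\begin{equation}\label{eq:esep}
 \|\fe-t(\rav-\rho)\|_P\le CPd .
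\end{equation}
By Lemma~\ref{lem:sep}, condition \eqref{eq:H} holds with $\vartheta\le CD_a^{1/2}$, and $\|\fe\|_P\le C(Pd+P^2D_a^{1/2})\le CP^2D_a^{1/2}$. Lemma~\ref{lem:comp}(a) now gives solvability and \eqref{eq:main}.

\subsection{A configuration attaining the bound}
We empty a small ball at the boundary and spread its mass over a larger one. Fix $x_0\in\partial\Omega$ and a large constant $K$. Let $s=\min\{1/P,c_KD_a^{1/4}\}$. Obtain $\rho'$ from $\rho$ by removing the mass in $\Omega\cap B(x_0,s)$ and distributing it uniformly over $\Omega\cap B(x_0,Ks)$. The added density is at most $CK^{-3}$, so $\rho'\le2\rho^*$. Moreover $|\int(\rho-\rho')\varphi|\le CKs^4\|\varphi\|_{C^1}$.

Put $\lambda'_Q=w^{-1}\int_Q\rho'$ for $Q\in\cQ_d$, and $\lambda'_Q=0$ for the other grid cubes. Along each vertical column $(Q_i)$ of the grid, set
\[
 N_{Q_k}=\Bigl\lfloor\sum_{i\le k}\lambda'_{Q_i}\Bigr\rfloor-\Bigl\lfloor\sum_{i<k}\lambda'_{Q_i}\Bigr\rfloor\le2\rho^*+1 ,
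\]
and place the centers as in the lattice model. The partial sums of $N_Q-\lambda'_Q$ along a column lie in $(-1,0]$. Summation by parts in \eqref{eq:cells}, with a compactly supported extension of $\varphi$, gives
\[
 \Bigl|\int(\rav-\rho')\varphi\Bigr|\le Cd\|\varphi\|_{W^{1,1}(\Omega)} .
\]
Hence $\mathfrak D_a\le Cd+CKs^4\le D_a$ for small $c_K$. Taking $\varphi=u^2$ and using \eqref{eq:esep}, we also get $\|\fe-t(\rho'-\rho)\|_P\le CPd$.

Let $f$ be the datum of Lemma~\ref{lem:probe} at $(x_0,s)$. Then $\int_{\Omega\cap B(x_0,s)}(u^f)^2\ge cs^2$ and $\int_{\Omega\cap B(x_0,Ks)}(u^f)^2\le CKs^2$. Therefore
\[
 -\fe[u^f]\ge ts^2(c-CK^{-2})-CPd .
\]
Fix $K$ large. Since $D_a\ge d$ and $Pd\le c$, the terms $CPd$ and $CPd^2$ are absorbed by $ts^2\asymp\min\{1,P^2D_a^{1/2}\}$. Inequality \eqref{eq:low} completes the proof. \qed

\begin{remark}[The Foldy--Lax matrix]\label{rem:FL}
Suppose, as in \cite{AS}, that $-\Delta-q$ has a Neumann Green kernel with $|G(x,y)|\le C|x-y|^{-1}$. Then the matrix $\mathsf B=I+tw\,(G(z_i,z_j)\one_{i\ne j})$ satisfies $\|\mathsf B^{-1}\|_{\ell^2\to\ell^2}\le C$ in the whole range of Theorem~\ref{thm:main}.

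Indeed, let $\Sigma u=(tw)^{1/2}(\sigma_j(u))_j$, and let $\mathsf C=-\Delta-q+\Sigma^*\Sigma$ in the form sense. The proof of Lemma~\ref{lem:comp} shows that $\mathsf C$ is coercive for $\|\cdot\|_*$. Hence $(I+\Sigma G\Sigma^*)^{-1}=I-\Sigma\mathsf C^{-1}\Sigma^*$ is uniformly bounded. By \eqref{eq:mv} with $r\to0$, in each variable, the off-diagonal entries of $I+\Sigma G\Sigma^*-\mathsf B$ are $O(twd^2|z_i-z_j|^{-1})$. The diagonal entries are $O(tw/d)$. Since $w\sum_{j\ne i}|z_i-z_j|^{-1}\le C$, Schur's test bounds this difference by $CP^2d^2$, and a Neumann series concludes.
\end{remark}

\section{Two classes of random configurations}\label{sec:random}

We use two forms of Talagrand's concentration inequality. Each holds with probability at least $1-e^{-x}$.

\begin{itemize}
\item[(T1)] A convex $\Lambda$-Lipschitz function of independent variables with values in $[0,1]$ is at most its mean plus $\Lambda\sqrt{2x}$ \cite[Theorem 6.10]{BLM}.
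\item[(T2)] Let $X_j$ be independent, identically distributed and centered in a separable Hilbert space, with $\|X_j\|\le R$. Put $\mathsf v=\sum_j\EE\|X_j\|^2$ and $\mathsf v_*=\sup_{\|y\|\le1}\sum_j\EE\pair{X_j}{y}^2$. Then $\|\sum_jX_j\|\le C(\sqrt{\mathsf v}+\sqrt{\mathsf v_*x}+Rx)$. This follows from Bousquet's inequality \cite[Theorem 12.5]{BLM} and $\EE\|\sum_jX_j\|\le\sqrt{\mathsf v}$.
\end{itemize}

\subsection{The lattice: proof of Theorem~\ref{thm:lattice}}
\emph{The upper bound.} Let $g=\sum_{Q\in\cQ_d}(N_Q-\lambda_Q)\one_Q$. By \eqref{eq:cells} with $\rho'=\rho$ and $\varphi=u^2$, we have $\|t(\rav-\rho-g)\|_P\le CPd$. Apply Lemma~\ref{lem:dyadic} with $s_1=d$, $\xi=g\dd z$, point evaluation and $X_Q=H_Q$. Clearly $Z_0\le d^2$.

Let $Q$ have side $s$. For a cell $Q'\subset Q$ of side $d$, the functional $v\mapsto\int_{Q'}v$ has norm at most $Cwd^{-1/2}$ on $H_Q$, by Sobolev's inequality. By independence, the norm of $v\mapsto\int_Qgv$ has second moment at most $Cws^3/d=Cd^2s^3$. This norm is a convex function of the occupancies. Its Lipschitz constant is at most $sw^{1/2}$, because $\sum_{Q'}(\int_{Q'}v)^2\le w\int_Qv^2$. By (T1) and a union bound over all cubes, with probability at least $1-d^m/2$,
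\[
 Z(s)\le C\bigl(ds^{3/2}+s(wL)^{1/2}\bigr)\qquad\text{for all }s\le1 .
\]
On this event \eqref{eq:dy1} gives
\begin{equation}\label{eq:latt}
 \|t(\rav-\rho)\|_P\le C\bigl(Pd+(P^3wL)^{1/2}\bigr)\qquad\text{for all }1\le P\le1/d .
\end{equation}
The case $P=1$ and \eqref{eq:av1} give \eqref{eq:H} with $\vartheta\le Cd$. The upper bound follows from \eqref{eq:esep}, \eqref{eq:latt} and Lemma~\ref{lem:comp}(a). If $PdL\le1$, we have in particular $\|\fe\|_P\le CPd$.

\emph{The lower bound.} The empty layer has width at least $2d$, whereas mass moves by at most $\sqrt3\,d$ inside a cell. We choose a test function which detects the difference. Fix $x_0\in\partial\Omega$ and a cutoff $\chi\in C_c^\infty(B(0,1))$ equal to one near the origin. For a large $K$, set
\[
 k=P\rho(x_0)^{1/2},\qquad v(x)=\chi\Bigl(\frac{P(x-x_0)}K\Bigr)e^{-k\delta(x)},\qquad J=\int_{\partial\Omega}v^2\asymp\frac{K^2}{P^2}.
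\]
Here $o(1)$ denotes a quantity which is arbitrarily small if we first take $K$ large, and then $P_0$ large and $Pd$ small. Since $\delta$ is $C^2$ near $\partial\Omega$ and $\rho$ is continuous, integration in normal coordinates gives
\begin{gather*}
 \|v\|_P^2\le CPJ,\qquad \|(-\Delta+t\rho-q)v\|_2^2=o(1)P^3J,\\
 \int_\Omega\rho|\nabla(v^2)|\le(1+o(1))\rho(x_0)J,\qquad \int_{\{\delta<2d\}}\rho v^2=(2+o(1))\rho(x_0)\,dJ .
\end{gather*}
Let $f=\partial_\nu v$. The residual bound gives $\|u^f-v\|_P^2=o(1)PJ$. Also $\|f\|_\cX^2\le C\|f\|_{L^{4/3}}^2\le CKPJ$.

Put $y_Q=\max_Qv^2$. Since $|\nabla^2v|\le CP^2$, we have $|\sigma_j(v)-v(z_j)|\le CP^2d^2$, and
\[
 y_Q\le v(x)^2+\sqrt3\,d\,|\nabla(v^2)(x)|+CP^2d^2\qquad\text{for }x\in Q .
\]
Only $C_KP^{-3}w^{-1}$ cells meet the support of $v$. Using \eqref{eq:beta}, we obtain
\[
 t^{-1}\fe[v]\le w\sum_Q(N_Q-\lambda_Q)y_Q+\sqrt3\,d\int_\Omega\rho|\nabla(v^2)|-\int_{\{\delta<2d\}}\rho v^2+C_Kd^2P^{-1}.
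\]
The last term is $o(1)dJ$. By Hoeffding's inequality, the first sum is at most $K^{-1/2}dJ$, except with probability $\exp(-c'/(Pd))$ for some fixed $c'>0$. This probability is below $d^m/2$ if $PdL$ is small. Hence
\[
 \fe[v]\le-(2-\sqrt3-o(1))\rho(x_0)\,tdJ .
\]
Because $\|\fe\|_P\le CPd$, we have $|\fe[u^f]-\fe[v]|=o(1)tdJ$. Thus $-\fe[u^f]\ge cK^{-1}Pd\|f\|_\cX^2$, and \eqref{eq:low} finishes the proof. \qed

\subsection{Independent centers: the empirical measure}
Assume $w\le b\le c$, and put $s_1=w^{3/8}$ and $\eps=P^3w$. For $1\le P\le w^{-1/6}$ and small $a$,
\begin{equation}\label{eq:param}
 s_1\le1/P,\qquad ts_1^2+\ell L^2/s_1\le\sqrt\eps\le w^{1/4}.
\end{equation}
Let $\mathcal R$ be the set of numbers $2^{-k}s_1$ in $[w,s_1]$. For $r\in\mathcal R$, define
\[
 r(z)=\min\{r,\delta(z)/2\},\qquad \tau_z=\sigma_{z,r(z)} .
\]
For $|e|\le1$, the map $z\mapsto z+r(z)e$ is an injection of $\Omega$ into itself with Jacobian at least $1/2$. Consequently
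\begin{equation}\label{eq:tau}
 \|\tau_\cdot(u)\|_{L^p(\Omega)}\le C\|u\|_{L^p(\Omega)},\qquad \|\tau_\cdot(u)-u\|_{L^2(\Omega)}\le Cr\|\nabla u\|_2 ,
\end{equation}
and the first bound also holds from $L^p(Q^*)$ to $L^p(Q\cap\Omega)$.

The mean of $w\sum_j\delta_{z_j}$ has density $\rho_b=(1+O(w))\rho\one_{\Omega_b}$. Let $\xi=w\sum_j\delta_{z_j}-\rho_b\dd z$ and
\[
 \fq(u,v)=t\int\tau_z(u)\tau_z(v)\dd\xi(z),\qquad \fe_0(u,v)=tw\sum_j\tau_{z_j}(u)\tau_{z_j}(v)-t\int\rho uv .
\]
By \eqref{eq:tau} and \eqref{eq:layer},
\begin{equation}\label{eq:e0}
 \|\fe_0-\fq+t\rho\one_{\Omega\setminus\Omega_b}\|_P\le CPr,\qquad \|\fe_0-\fq\|_P\le CP(r+b).
\end{equation}
Call $z_j$ \emph{bad} if another center lies at distance less than $2r$, and \emph{good} otherwise.

\begin{lemma}\label{lem:iid}
With probability at least $1-Cw$, the following holds for all $r\in\mathcal R$ and $1\le P\le w^{-1/6}$. For $u\in H^1(\Omega)$,
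\begin{align}
 |\fq[u]|&\le C\bigl(\sqrt{\ell/r}+\ell/r+\ell/b+\sqrt{\eps L}\bigr)\|u\|_P^2,\label{eq:q1}\\
 tw\sum_{\rm bad}\tau_{z_j}(u)^2&\le C\bigl(r^3/w+\ell/r+\ell/b+\sqrt\eps\bigr)\|u\|_P^2 .\label{eq:bad1}
\end{align}
If $P\ge P_0$ and $2\ell\le\min\{r,b/2\}$, then for $u\in\cS$,
\begin{align}
 |\fq[u]|&\le C\bigl(\ell/b+\sqrt{\eps L}\bigr)\|u\|_P^2,\label{eq:q2}\\
 tw\sum_{\rm bad}\sigma_{z_j,2\ell}(u)^2&\le C\bigl(r^3/w+\ell/b+\sqrt\eps\bigr)\|u\|_P^2 .\label{eq:bad2}
\end{align}
\end{lemma}
\begin{proof}
There are $O(w^{-9/8})$ cubes of side $s_1$ meeting $\Omega$. Each contains $k$ or more centers with probability at most $(Cw^{1/8})^k$. We may therefore assume that each contains fewer than $32$ centers.

To treat both spaces at once, let $\bar r=r$ when $X_Q=H_Q$, and $\bar r=s$ when $X_Q=H_Q^\Delta$. By \eqref{eq:sphere}, the squared norm of $\tau_z$ on $X_Q$ is at most $C(1/\bar r+1/\delta(z))$. The functional $v\mapsto\int_Q\tau_z(v)\dd\xi$ is a sum of $M$ independent centered vectors in $X_Q^*$. Since $\int_{Q\cap\Omega_b}\delta^{-1}\le Cs^2L$, the quantities in (T2) satisfy
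\[
 \mathsf v\le Cw(s^3/\bar r+s^2L),\qquad \mathsf v_*\le Cws^2,\qquad R\le Cw\min\{\bar r,b\}^{-1/2}.
\]
The bound for $\mathsf v_*$ uses the local form of \eqref{eq:tau}. Take $x=CL$ and a union bound over all cubes and all $r\in\mathcal R$. We obtain
\[
 Z(s)\le C\Bigl(\sqrt{ws^3/\bar r}+s\sqrt{wL}+\frac{wL}{\min\{\bar r,b\}^{1/2}}\Bigr),\qquad Z_0\le C\Bigl(\frac w{\min\{\bar r,b\}}+s_1^2\Bigr),
\]
where $s=s_1$ in the second bound. Insert these estimates in \eqref{eq:dy1} and sum the geometric series. The terms coming from $R$ are handled by $\ell L(s_1y)^{-1/2}\le\ell/y+\ell L^2/s_1$, with $y=\min\{r,b\}$ or $y=\min\{s_1,b\}$. With \eqref{eq:param}, this proves \eqref{eq:q1} and \eqref{eq:q2}.

Next fix a cube $Q$ of side $s$. Consider ordered pairs $(i,j)$, $i\neq j$, with $z_i\in Q$ and $|z_i-z_j|<2r$. The probability that there are $k$ such pairs with no common index is at most $\lambda^k/k!$, where $\lambda=Cs^3r^3w^{-2}$. For $k\ge e^2\lambda+CL$ this is at most $e^{-CL}$, so a union bound applies. Every bad center in $Q$ is within $2r$ of a center in a maximal family of disjoint pairs. Each ball of radius $2r$ contains a bounded number of centers. Hence the measure $w\sum_{\rm bad}\delta_{z_j}$ satisfies the hypothesis of \eqref{eq:dy2} with
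\[
 \mu(s)=C(s^3r^3/w+wL),\qquad t\Bigl(\sum_s\sqrt{\mu(s)/s}\Bigr)^2\le C(r^3/w+\ell L/s_1).
\]
For this measure $Z_0\le Cw/\min\{\bar r,b\}$. In the space $H_Q^\Delta$ this also holds for the radius $2\ell$, by \eqref{eq:sphere}. This proves \eqref{eq:bad1} and \eqref{eq:bad2}.
\end{proof}

\subsection{Independent centers: the upper bound in Theorem~\ref{thm:iid}}
The probability that two centers are closer than $P_1^2w/\pi$ is at most $CM^2(P_1^2w)^3\le CP_1^6w$. We exclude this event and the exceptional event of Lemma~\ref{lem:iid}. Let $P\in[P_0,P_1]$ satisfy $\Theta\le c$. Choose $r\in\mathcal R$ with $r\asymp(Pw)^{1/2}$. Then
\[
 \ell/r\asymp Pr\asymp r^3/w\asymp\sqrt\eps,\qquad Pd^2\le\sqrt\eps .
\]
Take $r_j=r(z_j)$ for good centers and $r_j=2\ell$ for bad ones. All centers are at least $4\ell$ apart, and $2\ell\le\min\{r,b/2\}$. The balls are therefore disjoint and contained in $\Omega$, and $2\ell\le r_j\le d$.

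The form $\fe$ itself is too large near close pairs. Since the coefficients are positive, we can discard these pairs. Define
\[
 \fe'[u]=tw\sum_{\rm good}\sigma_j(u)^2-t\int\rho u^2\le\fe[u].
\]
By \eqref{eq:bad1}, \eqref{eq:e0} and \eqref{eq:q1},
\[
 \|\fe'-\fe_0\|_P\le C(\sqrt\eps+\ell/b),\qquad \|\fe'\|_P\le C(\eps^{1/4}+\Theta).
\]
In particular, $tw\sum_{\rm good}\sigma_j(u)^2\le C\|u\|_P^2$. For $u\in\cS$, we then get from \eqref{eq:beta} and \eqref{eq:bad2} that
\[
 0\le\fe[u]-\fe'[u]\le C(\sqrt\eps+\ell/b)\|u\|_P^2 .
\]
Lemma~\ref{lem:comp}(b) gives unique solvability and, for $\|f\|_\cX,\|g\|_\cX\le C$,
\begin{align}
 \pair{(\Lambda_{a,P}-\Leff)f}{f}&\le-\fe'[u^f]+C(\sqrt\eps+\Theta^2+\eta_0),\label{eq:one}\\
 \bigl|\pair{(\Lambda_{a,P}-\Leff)f}{g}+\fe_0(u^f,u^g)\bigr|&\le C(\sqrt\eps+\ell/b+\Theta^2+\eta_0).\label{eq:two}
\end{align}
The second estimate is first obtained for $g=f$ and then polarized. By \eqref{eq:e0} and \eqref{eq:q2}, $|\fe_0[u^f]|\le C\Theta$. This proves the upper bound.

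\subsection{Independent centers: the lower bound in Theorem~\ref{thm:iid}}
Fix $P$, take $P_1=P$, and put $Y=\sqrt{\eps L}$. Let $c_1\le1$ be a small constant, to be chosen in Case 3. The bound on $\Theta$ is chosen afterwards. Note that $Pb\cdot\ell/b=\eps/(4\pi)$.

\emph{Case 1: $\ell/b\ge c_1Y$.} Then $\Theta\le C\ell/(c_1b)$, and both $Pb$ and $\sqrt\eps$ are $o(\ell/b)$ as $a\to0$. The number $N$ of centers with $b<\delta\le2b$ is binomial, with mean at least $cb/w$. The expected number of bad centers among them is at most $C\sqrt\eps\,\EE N$. By the inequalities of Chebyshev and Markov, one of them is good, except with probability $C(w/b+\sqrt\eps)$. Let $f$ be the datum of Lemma~\ref{lem:probe} at a boundary point nearest to this center, with $s=b$. Keeping only this center in $\fe'$, we get
\[
 \fe'[u^f]\ge c\ell/b-CPb .
\]
By \eqref{eq:one}, $E_{a,P}\ge c\ell/b-C\eta_0$.

In the other two cases, fix $x_0\in\partial\Omega$ and let $f$ be the datum of Lemma~\ref{lem:probe} with $s=1/P$. Write $u=u^f$. Then $0\le u\le C\sqrt P$, and $u\ge c\sqrt P$ on $\Omega\cap B(x_0,4/P)$. We have $\|v\|_4^4\le\|v\|_2\|v\|_6^3\le CP^{-1}\|v\|_P^4$. Hence, by \eqref{eq:tau},
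\begin{equation}\label{eq:var}
 \EE\,\fq(u,u^g)^2\le Ct^2w\|u\|_4^2\|u^g\|_4^2\le C\eps\|g\|_\cX^2 .
\end{equation}

\emph{Case 2: $Pb\ge c_1Y$.} Then $\Theta\le CPb/c_1$ and $\ell/b\le\sqrt\eps$. By \eqref{eq:var}, $|\fq[u]|\le\sqrt\eps\,L^{1/4}=o(Pb)$, except with probability $CL^{-1/2}$. On the other hand, $t\int_{\Omega\setminus\Omega_b}\rho u^2\ge cPb$. Estimates \eqref{eq:e0} and \eqref{eq:two} give $E_{a,P}\ge cPb-C\eta_0$.

\emph{Case 3: $Pb\le c_1Y$ and $\ell/b\le c_1Y$.} Define $k_z\in\cX^*$ by $k_z(g)=\tau_z(u^g)$. By \eqref{eq:sphere}, $\|k_z\|^2\le C/b$ on $\Omega_b$. Lemma~\ref{lem:probe}, at a boundary point nearest to $z$ and with $s=\delta(z)$, gives $\|k_z\|^2\ge c/\delta(z)$ whenever $\delta(z)\le1/P$.

The functional $F:g\mapsto\fq(u,u^g)$ is $\sum_jX_j$, where $X_j$ is $tw\,\tau_{z_j}(u)k_{z_j}$ minus its mean. This mean has norm at most $Cw$. Since $Pb\le Y\le w^{1/5}$, there are at least $cL$ dyadic layers between $b$ and $1/P$. Therefore
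\[
 \mathsf v:=\sum_j\EE\|X_j\|^2\ge ct^2wP\int_{\Omega_b\cap B(x_0,1/P)}\frac{\dd z}{\delta(z)}-Cw\ge c\eps L .
\]
Moreover $\|X_j\|^2\le Ct^2w^2P/b\le C\eps$, and the covariance operator of $F$ has norm at most $C\eps$ by \eqref{eq:var}. Thus $\EE\|F\|^2=\mathsf v$ and
\[
 \operatorname{Var}\|F\|^2\le\sum_j\EE\|X_j\|^4+2\sum_{i\ne j}\EE\pair{X_i}{X_j}^2\le C\eps\,\mathsf v .
\]
By Chebyshev's inequality, $\|F\|\ge cY$ except with probability $C/L$. Now \eqref{eq:e0} and \eqref{eq:two} give
\[
 E_{a,P}\ge cY-C(c_1Y+\sqrt\eps+\Theta^2+\eta_0),
\]
with $c$ and $C$ independent of $c_1$. We choose $c_1$ small. Since $\Theta\le CY$ in this case, the proof is complete. \qed

\section{The first resonance}\label{sec:res}

Fix a ball $B_0\Subset\Omega$. We show that the index of $\fb$ drops when $\ell$ becomes larger than the distance between two centers.

\begin{proposition}\label{prop:res}
For every $K\ge2$ there is $c_K>0$ with the following property. Suppose that the balls $B(z_j,r)$ are disjoint and contained in $\Omega$, that $w/c_K\le r\le d\le c_K$, and that \eqref{eq:H} holds for these balls with $\vartheta\le c_K$. Suppose also that two centers in $B_0$ are at distance at most $Kr$. Then $\fb$ is degenerate for some $P$ with $2\pi r\le P^2w\le8\pi Kr$.
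\end{proposition}
\begin{proof}
On this interval $\eta\le c_K+CK^{1/2}d$, which is small. At the left endpoint $r=2\ell$, and \eqref{eq:index} gives $\ind\fb\ge Mk_*$.

At the right endpoint $\ell=2Kr$. The radius is admissible with the constant $2K$, and $\beta(r)=-4\pi/(r^{-1}-\ell^{-1})$. Let $z_1,z_2$ be the two centers and $s=|z_1-z_2|$. Consider the subspace, of codimension at most $M-1$, defined by
\[
 \sigma_1(u)+\sigma_2(u)=0,\qquad \sigma_j(u)=0\quad(j\ge3).
\]
Since $\sigma_j(u)^2\le Cr^{-1}\|u\|_{H^1}^2$, condition \eqref{eq:H} gives on this subspace
\[
 \|u\|_2^2\le Cc_K\|\nabla u\|_2^2,\qquad \|u\|_*^2\le CK\|\nabla u\|_2^2 .
\]
Let $\chi\in C_c^\infty(\Omega)$ equal one near $\overline{B_0}$. By Newton's theorem, the measure $\sigma_1-\sigma_2$ has Coulomb energy $(r^{-1}-s^{-1})/(2\pi)$. Hence
\[
 \sigma_1(u)^2+\sigma_2(u)^2=\tfrac12\bigl(\sigma_1(u)-\sigma_2(u)\bigr)^2\le\frac{r^{-1}-s^{-1}}{4\pi}\|\nabla(\chi u)\|_2^2 .
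\]
Now $(r^{-1}-s^{-1})/(r^{-1}-\ell^{-1})\le1-1/(2K)$. It follows that
\[
 (\fc+\fr)[u]\ge\Bigl(\frac1{2K}-C\sqrt{c_K}-C_K\eta\Bigr)\|\nabla u\|_2^2\ge0
\]
on the subspace, if $c_K$ is small. Thus $\ind(\fc+\fr)\le M-1$, and \eqref{eq:index} gives $\ind\fb\le Mk_*-1$.

The form $\fb$ is a compact perturbation of the $H^1$ inner product and is continuous in $P$. Its index is therefore constant on any interval where it is nondegenerate. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
(i) Take $r=c_0d/4$. Testing $\mathfrak D_a\le c$ with a bump function shows that $B_0$ contains at least $c'/w$ centers. Two of them are therefore within $Kr$, with $K$ independent of $a$ and $D_a$. By Lemma~\ref{lem:sep}, \eqref{eq:H} holds with $\vartheta\le CD_a^{1/2}$. Apply Proposition~\ref{prop:res}.

(ii) Choose $r\in\mathcal R$ comparable to $c_pw^{2/3}$, with $c_p$ small. Then $r\le b/2$. The centers are at least $2r$ apart, except with probability $CM^2r^3\le p/3$. Let $N$ count the pairs in $B_0$ at distance at most $Kr$. Then $\EE N\asymp(Kc_p)^3$ and $\operatorname{Var}N\le\EE N+CM^3(Kr)^6=\EE N+o(1)$. For large $K$, Chebyshev's inequality shows that $N\ge1$ except with probability $p/3$. Finally, \eqref{eq:e0} and \eqref{eq:q1} with $P=1$ give \eqref{eq:H} with $\vartheta\to0$ as $a\to0$, except with probability $Cw$. Proposition~\ref{prop:res} gives a singular amplitude with $P^2\asymp r/w\asymp w^{-1/3}$.
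\end{proof}

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:probe}
Let $P\ge P_0$, $x_0\in\partial\Omega$, $0<s\le1/P$, and $f=s^{-3/2}\one_{\partial\Omega\cap B(x_0,s)}$. Then $\|f\|_\cX\le C$ and
\[
 0\le u^f(x)\le\frac{Cs^{1/2}e^{-cP|x-x_0|}}{s+|x-x_0|}\quad\text{in }\Omega,\qquad u^f\ge cs^{-1/2}\quad\text{in }\Omega\cap B(x_0,4s).
\]
In particular, $t\|u^f\|_2^2\le CPs$.
\end{lemma}
\begin{proof}
The first bound follows from $L^{4/3}(\partial\Omega)\subset\cX$. The Neumann heat kernel of a bounded Lipschitz domain satisfies
\[
 c\theta^{-3/2}e^{-C|x-y|^2/\theta}\le p_\theta(x,y)\le C\theta^{-3/2}e^{-c|x-y|^2/\theta}\qquad(0<\theta\le1,\ x,y\in\overline\Omega),
\]
and $p_\theta\le C$ for $\theta\ge1$; see \cite[Section 3]{BH} and \cite[Theorem 3.10]{GSC}. Let $\lambda\asymp t$. Integration against $e^{-\lambda\theta}\dd\theta$ shows that the Neumann kernel of $-\Delta+\lambda$ is at most $Ce^{-cP|x-y|}/|x-y|$. It is at least $c/|x-y|$ when $|x-y|\le5/P$. Since $ct\le t\rho-q\le Ct$ and $f\ge0$, the weak maximum principle places $u^f$ between the solutions for the constant potentials $Ct$ and $ct$. Integrating the two kernel bounds against $f$ gives the result.
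\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.
\bibitem{AS} Anjana E. J. and M. Sini, The Calder\'on problem with randomly distributed resonant droplets, arXiv:2611.15196 (2026).
\bibitem{BH} R. F. Bass and P. Hsu, Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains, \emph{Ann. Probab.} 19 (1991), 486--508.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CCF} D. Cafiero, M. Correggi and D. Fermi, Homogenization of point interactions, arXiv:2603.21400 (2026).
\bibitem{Calderon} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., 1980, 65--73.
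\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar II}, Pitman, 1982, 98--138.
\bibitem{DST} H. Diao, M. Sini and R. Tang, Elastic Calder\'on problem via resonant hard inclusions: linearisation of the N-D map and density reconstruction, arXiv:2601.11356 (2026).
\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{Fefferman} C. Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.
\bibitem{FHT} R. Figari, H. Holden and A. Teta, A law of large numbers and a central limit theorem for the Schr\"odinger operator with zero-range potentials, \emph{J. Stat. Phys.} 51 (1988), 205--214.
\bibitem{FOT} R. Figari, E. Orlandi and S. Teta, The Laplacian in regions with many small obstacles: fluctuations around the limit operator, \emph{J. Stat. Phys.} 41 (1985), 465--487.
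\bibitem{GS} A. Ghandriche and M. Sini, The Calder\'on problem revisited: reconstruction with resonant perturbations, arXiv:2307.12055.
\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes, arXiv:1803.10214.
\bibitem{GSC} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque 336, 2011.
\bibitem{HJ} R. M. H\"ofer and J. Jansen, Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains, arXiv:2004.04111.
\bibitem{Onsager} L. Onsager, Electrostatic interaction of molecules, \emph{J. Phys. Chem.} 43 (1939), 189--196.
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.
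\end{thebibliography}
\end{document}
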